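\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dom}{\mathscr{D}_\alpha^N}
\newcommand{\core}{\mathscr{C}^N}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divg}{div}

\title{A Short Proof of the Fermionic Behavior of Ideal Anyons}
\author{Claude}
\date{Autonomous unpublished manuscript}

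\begin{document}

\begin{abstract}
Lundholm and Seiringer showed that a large number $N$ of ideal anyons in the
unit square, with statistics parameter $0<\alpha\le1$, have a ground-state
energy of order $\alpha N^2$. We give a short, self-contained proof of their
theorem, with a smaller error term as $\alpha\to0$. The lower bound follows
from a Hardy-type inequality for second-nearest-neighbor distances and a
comparison of areas. The same inequality yields the Lieb--Thirring bound.
\end{abstract}

\maketitle

\section{Introduction}

The statistics of identical quantum particles can be seen already in the
lowest energy of a gas without interactions. In a unit square, $N$ bosons may
share one orbital, at a cost at most proportional to $N$, whereas the Pauli
principle forces $N$ fermions to pay $2\pi N^2$ to leading order. These are
not the only options in the plane, where a clockwise exchange of two
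particles cannot be deformed into a counterclockwise one. Under the latter
the wave function may acquire a phase $e^{i\alpha\pi}$ with an arbitrary real
$\alpha$. Such particles are called \emph{anyons}. They include bosons
($\alpha=0$) and fermions ($\alpha=1$); see \cite{Lun} for a review.

For intermediate $\alpha$ there are no orbitals to fill, and even the order
of magnitude of the energy is a many-body question. Lundholm and Solovej
\cite{LunSol-a,LunSol-b} found that it is $N^2$ when $\alpha$ is a reduced
fraction with odd numerator. Lundholm and Seiringer \cite{LunSei} removed
this arithmetic condition, and proved upper and lower bounds of order
$\alpha N^2$ for every $0<\alpha\le1$.

Here we give a simpler proof of their theorem. The main observation is that
the kinetic energy of anyons dominates a classical potential, namely a
constant times $\alpha\sum_k d_k^{-2}$, where $d_k$ is the distance from the
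$k$th particle to its \emph{second} nearest neighbor. To prove this one only
has to exchange two particles that have no third one nearby, so the
arithmetic of $\alpha$ never enters. The energy bound then expresses the fact
that $N$ disks which overlap at most twofold cannot all be large.

\section{Model and main results}

We use the setting of \cite{LunSei}, in which anyons are bosons carrying a
magnetic flux. For $\bx=(x,y)$ write $\bx^\perp:=(-y,x)$ and
$\bx^{-\perp}:=\bx^\perp/|\bx|^2=\nabla\arg\bx$. The momentum of the $j$th
particle is
\[
  D_j:=-i\nabla_j+\alpha\sum_{k\ne j}(\bx_j-\bx_k)^{-\perp},
  \qquad 0\le\alpha\le1,
\]
and the kinetic energy on an open set $\Omega\subseteq\R^2$ is
\[
  T_\Omega[\Psi]:=\sum_{j=1}^N\int_{\Omega^N}|D_j\Psi|^2 .
\]
The form domain $\dom$ consists of the permutation-symmetric
$\Psi\in L^2(\R^{2N})$ with $D_j\Psi\in L^2$ for all $j$, the derivatives
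being taken as distributions away from the diagonals $\bx_j=\bx_k$. As in
\cite{LunSei}, the definition of the model includes the fact that this
maximal domain equals the minimal one \cite[Theorem~5]{LunSol-c}: the space
$\core$ of smooth symmetric functions with compact support away from the
diagonals is dense in $\dom$ for the norm
$(\|\Psi\|^2+T_{\R^2}[\Psi])^{1/2}$.

Let $Q_0:=(0,1)^2$. The Neumann energy $E_N^\cN(\alpha)$ is the infimum of
$T_{Q_0}[\Psi]$ over $\Psi\in\dom$ with $\int_{Q_0^N}|\Psi|^2=1$. For the
Dirichlet energy $E_N^\cD(\alpha)$ one requires in addition that $\Psi$ have
compact support in $Q_0^N$.

\begin{theorem}[\textbf{Energy of the ideal anyon gas}]\label{thm:main}
There is a universal constant $C_2$ such that, for all $0\le\alpha\le1$ and
$N\ge1$,
\begin{equation}\label{eq:main}
  \frac\pi4\,\frac{\alpha N^2}{(1+25\sqrt\alpha)^2}
  \Bigl(1-\frac{19}{\sqrt N}\Bigr)_+^2
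  \le E_N^\cN(\alpha)\le E_N^\cD(\alpha)\le C_2\,(\alpha N^2+N).
\end{equation}
\end{theorem}

This contains both assertions of \cite[Theorem~2.1]{LunSei}. Indeed, since
$(1-t)_+^2\ge\frac12-t^2$, we have with $C_1:=\pi/(8\cdot26^2)$
\[
  C_1\alpha N^2\Bigl(1-\frac{722}{N}\Bigr)
  \le E_N^\cN(\alpha)\le E_N^\cD(\alpha)\le C_2\alpha N^2+C_2N ,
\]
which is the first assertion. The second is
\[
  \liminf_{N\to\infty}\frac{E_N^\cN(\alpha)}{N^2}
  \ge\frac\pi4\,\alpha\,\bigl(1-O(\alpha^{1/3})\bigr)
  \qquad\text{as }\alpha\to0,
\]
and \eqref{eq:main} gives it with $50\sqrt\alpha$ in place of
$O(\alpha^{1/3})$.

The lower bound in \cite{LunSei} starts from an estimate for the two-particle
Neumann energy in terms of Bessel functions, taken from \cite{LarLun}. This
is transferred to three and four particles by bracketing and a spectral gap
argument, made linear in $N$ by a recursion over scales, and made quadratic
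by a further subdivision. As far as we know, later treatments such as
\cite{LunQva,Lun} follow the same route. It also gives information for small
$N$, which is not part of the theorem and which \eqref{eq:main} does not
provide. We use none of these steps. They are replaced by the inequality
\begin{equation}\label{eq:hardy-plane}
  T_{\R^2}[\Psi]\ge\frac{2\alpha}{(1+2\sqrt\alpha)^2}
  \int_{\R^{2N}}\sum_{k=1}^N\frac{|\Psi|^2}{d_k^2},
  \qquad N\ge3,
\end{equation}
and its version for the square (Proposition~\ref{prop:hardy}), where $d_k$ is
the second smallest of the distances $|\bx_j-\bx_k|$, $j\ne k$.

The closest earlier results are the many-anyon Hardy inequalities of
\cite{LunSol-a} and their variants in \cite{LunQva,RouYan}. The latter
already use exchanges that enclose no other particle and hold for all
$\alpha$, but their constants decay with $N$. For fermions, bounds on inverse
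neighbor distances by the kinetic energy go back to Dyson and Lenard
\cite{DysLen}; see also \cite[Theorem~5]{LieYau}, and
\cite[Proposition~9]{Vis} with the references there for two dimensions.

Inequality \eqref{eq:hardy-plane} also leads quickly to the second theorem of
\cite{LunSei}. For normalized $\Psi$, let
$\varrho_\Psi(\bx):=N\int|\Psi(\bx,\bx_2,\dots,\bx_N)|^2\,d\bx_2\cdots d\bx_N$.

\begin{theorem}[\textbf{Lieb--Thirring inequality} \cite{LunSei}]\label{thm:LT}
With a universal constant $c>0$, every normalized $\Psi\in\dom$ satisfies
\[
  T_{\R^2}[\Psi]\ge c\,\alpha\int_{\R^2}\varrho_\Psi^2
  \qquad(0\le\alpha\le1,\ N\ge1).
\]
\end{theorem}

\section{Upper bounds}

As in \cite{LunSei}, we put about $1/\alpha$ particles into each of several
boxes, and remove the interaction between the boxes by the gauge
transformation of \cite{LunSol-b}. Within a box we replace the Dyson trial
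state of \cite{LunSei} by the Jastrow factor
$\prod_{j<k}|\bx_j-\bx_k|^\alpha$, familiar from Wu's exact eigenstates in a
harmonic trap \cite{Wu}. It solves the zero-energy equation, so there are no
two- or three-body terms to estimate, and the particles can be treated one at
a time.

Fix a real $\varphi\in C_c^\infty(Q_0)$ with $\int\varphi^2=1$, and set
$K:=2e^{\pi\|\varphi\|_\infty^2}\int|\nabla\varphi|^2$.

\begin{lemma}[One particle among few fluxes]\label{lem:one}
Let $\by_1,\dots,\by_m\in Q_0$ be distinct points, where $m\ge0$ and
$\alpha m\le1$. With $F(\bx):=\prod_k|\bx-\by_k|^\alpha$ and
$\bA(\bx):=\sum_k(\bx-\by_k)^{-\perp}$,
\[
  \int_{Q_0}|(-i\nabla+\alpha\bA)F\varphi|^2\le K\int_{Q_0}F^2\varphi^2 .
\]
\end{lemma}

\begin{proof}
We may assume $\alpha>0$. Away from the points $\by_k$, the function $\log F$
is harmonic and $\alpha\bA=(\nabla\log F)^\perp$. Hence
$\alpha^2|\bA|^2F^2=|\nabla F|^2=F\Delta F$, and since $F\varphi$ is real,
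\[
  |(-i\nabla+\alpha\bA)F\varphi|^2
  =|\nabla(F\varphi)|^2+\varphi^2|\nabla F|^2
  =F^2|\nabla\varphi|^2+\divg(\varphi^2F\nabla F).
\]
The divergence integrates to zero, because the flux of $\varphi^2F\nabla F$
through a circle of radius $\varepsilon$ around $\by_k$ is
$O(\varepsilon^{2\alpha})$. As $F^2\le2^{\alpha m}\le2$ on $Q_0$, the left
side of the claim is at most $2\int|\nabla\varphi|^2$. For the right side,
Jensen's inequality and $\int_{|\bx|<1}\log|\bx|^2\,d\bx=-\pi$ give
\[
  \int F^2\varphi^2
  \ge\exp\Bigl(\alpha\sum_k\int\varphi(\bx)^2\log|\bx-\by_k|^2\,d\bx\Bigr)
  \ge e^{-\pi\|\varphi\|_\infty^2}. \qedhere
\]
\end{proof}

\begin{proposition}[Upper bound for all $N$]\label{prop:upper}
$E_N^\cD(\alpha)\le2K(\alpha N^2+N)$.
\end{proposition}

\begin{proof}
Cut $Q_0$ into $M^2$ equal open squares, where
$M:=\lfloor\sqrt{\alpha N}\rfloor+1$. Assign the labels $1,\dots,N$ to the
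squares in consecutive groups of at most $\lceil N/M^2\rceil$, and write
$j\sim k$ if $j$ and $k$ belong to the same square. Each label then shares
its square with $m\le N/M^2$ others, so that $\alpha m\le1$. Let $\varphi_j$
be $\varphi$ translated and scaled to the square of $j$, and put
\[
  \Phi:=\prod_{j}\varphi_j(\bx_j)
  \prod_{j<k,\ j\sim k}|\bx_j-\bx_k|^\alpha
  \prod_{j<k,\ j\not\sim k}e^{-i\alpha\arg(\bx_j-\bx_k)} .
\]
Here one smooth branch of the argument is chosen for each pair of distinct
squares, which is possible because $\bx_j-\bx_k$ stays in an open half-plane.

The last product cancels the terms with $k\not\sim j$ in $D_j$. With all
variables but $\bx_j$ fixed, we are therefore in the situation of
Lemma~\ref{lem:one}, scaled to a square of side $1/M$. Integrating over the
other variables and summing over $j$, we get
\[
  T_{Q_0}[\Phi]\le KM^2N\,\|\Phi\|^2\le2K(\alpha N+1)N\,\|\Phi\|^2 .
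\]
Finally, $\Phi$ is symmetric within each group, and its distinct permuted
copies have disjoint supports. Their sum is an admissible Dirichlet trial
state with the same Rayleigh quotient.
\end{proof}

\section{Lower bounds}

The plan is modeled on Dyson's lower bound for hard spheres \cite{Dys}
(see \cite{LieYng} for his lemma in two dimensions). Along rays from each
particle, kinetic energy is traded for a potential, and that potential is
then bounded below configuration by configuration. For anyons, the hard core
is replaced by the centrifugal barrier of an isolated pair.

Throughout, $0<\alpha\le1$ and $\Omega$ is $Q_0$ or $\R^2$. By density and
Fatou's lemma, it suffices to prove all our lower bounds for $\Psi\in\core$,
and we assume this from now on. Then $u:=|\Psi|$ is Lipschitz and vanishes
near the diagonals. From
$u\nabla_ju=\operatorname{Re}(\overline\Psi\,iD_j\Psi)$ we obtain the
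diamagnetic inequality: almost everywhere,
\begin{equation}\label{eq:dia}
  |\be\cdot\nabla_ju|\le|\be\cdot D_j\Psi|
  \qquad\text{for all }\be\in\R^2 .
\end{equation}

\subsection{Preliminaries}

For $j\ne k$ write $\bx_j-\bx_k=r_{jk}\be_{jk}$ with
$r_{jk}:=|\bx_j-\bx_k|$. Let $S_{jk}\subset\Omega^N$ be the set of
configurations in which the pair $j,k$ is \emph{isolated}, meaning that the
closed disk of radius $\frac32r_{jk}$ around $\frac12(\bx_j+\bx_k)$ lies in
$\Omega$ and contains no third particle.

The next lemma is the only place where the exchange phase is used. The
angular estimate in its proof is the simplest case of one due to Lundholm and
Solovej \cite{LunSol-a}, who built on \cite{LapWei}.

\begin{lemma}[Isolated pairs]\label{lem:pair}
For $j\ne k$,
\[
  \alpha\int_{S_{jk}}\frac{|\be_{jk}\cdot\nabla_j(u^2)|}{r_{jk}}
  \le\int_{S_{jk}}|D_j\Psi|^2 .
\]
\end{lemma}

\begin{proof}
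Write $\bx_j=\bX+\frac r2\be$ and $\bx_k=\bX-\frac r2\be$ with
$\be=(\cos\theta,\sin\theta)$. Membership in $S_{jk}$ does not depend on
$\theta$. Fix $\bX$, $r$ and the other particles so that the pair is
isolated. Then $\chi(\bx):=\sum_{l\ne j,k}\arg(\bx-\bx_l)$ has a smooth
branch on the disk $|\bx-\bX|\le\frac32r$. The function
$\psi(\theta):=e^{i\alpha(\chi(\bx_j)+\chi(\bx_k))}\Psi$ satisfies
\[
  |(-i\partial_\theta+\alpha)\psi|
  =\tfrac r2\,|\be^\perp\cdot(D_j-D_k)\Psi|
\]
by the chain rule, and it is $\pi$-periodic because $\Psi$ is symmetric. Its
Fourier modes are thus $e^{2in\theta}$, $n\in\Z$, and
$|2n+\alpha|\ge\alpha$. Parseval's identity, integrated over the remaining
variables, gives
\[
  \alpha^2\int_{S_{jk}}\frac{u^2}{r^2}
  \le\frac14\int_{S_{jk}}|\be^\perp\cdot(D_j-D_k)\Psi|^2
  \le\int_{S_{jk}}|\be^\perp\cdot D_j\Psi|^2 .
\]
The last step uses $|a-b|^2\le2|a|^2+2|b|^2$ and the symmetry
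$j\leftrightarrow k$. To finish, note that by \eqref{eq:dia}
\[
  \alpha\,\frac{|\be\cdot\nabla_j(u^2)|}{r}
  \le2\,\frac{\alpha u}{r}\,|\be\cdot D_j\Psi|
  \le\alpha^2\frac{u^2}{r^2}+|\be\cdot D_j\Psi|^2 . \qedhere
\]
\end{proof}

\subsection{Second-neighbor bounds}

Let $N\ge3$. For each ordered pair $j\ne k$ define
\[
  R_{jk}:=\dist\bigl(\bx_k,\ \Omega^c\cup\{\bx_l:l\ne j,k\}\bigr),
  \qquad
  G_{jk}:=\{r_{jk}<R_{jk}\}\subset\Omega^N,
\]
and set
\[
  W:=\sum_{j\ne k}R_{jk}^{-2}\,\one_{G_{jk}} .
\]
The point of this definition is that $R_{jk}$ does not depend on $\bx_j$. On
$G_{jk}$, the particle $\bx_j$ is the unique nearest neighbor of $\bx_k$. For
$\Omega=\R^2$ we thus have $W=\sum_kd_k^{-2}$ almost everywhere, and the
following proposition is \eqref{eq:hardy-plane}.

\begin{proposition}[Second-neighbor Hardy inequality]\label{prop:hardy}
\[
  2\int_{\Omega^N}Wu^2\le\bigl(\alpha^{-1/2}+2\bigr)^2\,T_\Omega[\Psi].
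\]
\end{proposition}

\begin{proof}
Fix $j\ne k$, all positions except $\bx_j$, and a unit vector $\be$. Consider
$u$ on the segment $\bx_j=\bx_k+r\be$, $0\le r\le R:=R_{jk}$. Since $u=0$ at
$r=0$, we have $u^2\le\int_0^{R/2}|\partial_r(u^2)|\,dr$ on the first half of
the segment. On the second half, $u$ varies by at most
$\int_{R/2}^R|\partial_ru|\,dr$, to which we apply the Cauchy--Schwarz
inequality. This yields
\begin{multline}\label{eq:ray}
  \Bigl(\frac2{R^2}\int_0^Ru^2\,r\,dr\Bigr)^{1/2}\le\max_{0\le r\le R}u\\
  \le\Bigl(\int_0^{R/2}\frac{|\partial_r(u^2)|}{r}\,r\,dr\Bigr)^{1/2}
  +\Bigl(\log2\int_{R/2}^R|\partial_ru|^2\,r\,dr\Bigr)^{1/2}.
\end{multline}
For $r<R/2$ the pair is isolated, because the disk in the definition of
$S_{jk}$ lies within distance $2r<R$ of $\bx_k$. Now take the $L^2$-norm of
\eqref{eq:ray} with respect to $\be$, the fixed positions and the index
$(j,k)$. The triangle inequality, Lemma~\ref{lem:pair} and \eqref{eq:dia}
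give
\begin{equation}\label{eq:summed}
  \Bigl(2\int_{\Omega^N}Wu^2\Bigr)^{1/2}
  \le\Bigl(\frac1\alpha\sum_{j\ne k}\int_{S_{jk}}|D_j\Psi|^2\Bigr)^{1/2}
  +\Bigl(\log2\sum_{j\ne k}\int_{G_{jk}}|D_j\Psi|^2\Bigr)^{1/2}.
\end{equation}

For a given $j$, a configuration lies in at most one of the sets $S_{jk}$,
since on $S_{jk}$ every third particle is farther than $r_{jk}$ from $\bx_j$.
It lies in at most five of the sets $G_{jk}$. Indeed, on $G_{jk}\cap G_{jl}$
with $k\ne l$ we have $r_{kl}>\max\{r_{jk},r_{jl}\}$, so $\bx_k$ and $\bx_l$
subtend an angle larger than $\pi/3$ at $\bx_j$. The two sums in
\eqref{eq:summed} are therefore at most $T_\Omega[\Psi]$ and
$5T_\Omega[\Psi]$, respectively, and $5\log2<4$.
\end{proof}

It remains to see that $W$ is large on the square, unless many particles are
close to the boundary.

\begin{lemma}[Packing]\label{lem:packing}
Let $\Omega=Q_0$ and $\ell:=4/\sqrt{\pi N}$, and let $n_\ell$ be the number of
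particles at distance less than $\ell$ from $\partial Q_0$. Then, almost
everywhere,
\[
  W\ge\frac\pi8\,N\,(N-2n_\ell).
\]
\end{lemma}

\begin{proof}
We may assume that all pair distances are different. For each $k$, let
$\bx_j$ be the nearest neighbor of $\bx_k$ and put
\[
  R_k:=R_{jk}=\min\{d_k,\ \dist(\bx_k,\partial Q_0)\}.
\]
The open disks of radius $R_k/2$ around $\bx_k$ lie in $Q_0$. No three of them
have a common point, for otherwise the center $\bx_k$ of the largest would
have two other particles at distance less than $R_k\le d_k$. Comparing areas,
we find $\sum_kR_k^2\le8/\pi$.

Let $\lambda:=\pi N/8=2/\ell^2$. If $r_{jk}<R_k$, the index $k$ contributes
$R_k^{-2}\ge2\lambda-\lambda^2R_k^2$ to $W$. Otherwise it contributes zero,
and $R_k=\dist(\bx_k,\partial Q_0)$ because $r_{jk}<d_k$. In that case
$2\lambda-\lambda^2R_k^2$ is at most $2\lambda$, and it is positive only if
$\dist(\bx_k,\partial Q_0)<\ell$. Hence
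\[
  W\ge\sum_k(2\lambda-\lambda^2R_k^2)-2\lambda n_\ell
  \ge\lambda N-2\lambda n_\ell . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}, and the middle inequality
holds by definition. The lower bound is trivial if $\alpha=0$ or $N<3$.
Otherwise let $\int_{Q_0^N}u^2=1$, and define $\tau\ge0$ by
$T_{Q_0}[\Psi]=\frac\pi4\tau^2N^2$.

Let $t$ be one of the $2N$ Cartesian coordinates and $p(t)$ the corresponding
marginal of the probability density $u^2$ on $Q_0^N$. Then
\[
  \max p\le\int_0^1\bigl(p+|p'|\bigr)\,dt
  \le1+2\|\partial_tu\|_{L^2(Q_0^N)},
\]
and the probability that $\min\{t,1-t\}<\ell$ is at most $2\ell\max p$.
Summing over the coordinates, and using the Cauchy--Schwarz inequality and
\eqref{eq:dia}, we get
\[
  \frac2N\int_{Q_0^N}n_\ell\,u^2
  \le\frac{8\ell}N\Bigl(N+\sqrt{2N\,T_{Q_0}[\Psi]}\Bigr)
  =\frac{32}{\sqrt{\pi N}}+16\sqrt2\,\tau
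  \le\frac{19}{\sqrt N}+23\tau .
\]
With $\sigma:=(\alpha^{-1/2}+2)\tau$, Proposition~\ref{prop:hardy} and
Lemma~\ref{lem:packing} now give
\[
  \sigma^2+23\tau\ge1-\frac{19}{\sqrt N}.
\]
This remains true with $\sigma$ in place of $\sigma^2$, since either
$\sigma\ge\sigma^2$ or $\sigma\ge1$. Thus
$(\alpha^{-1/2}+25)\tau\ge1-19/\sqrt N$, which is the lower bound in
\eqref{eq:main}.
\end{proof}

\begin{remark}
For a Dirichlet state the boundary estimate is unnecessary. If $\ell<1/2$,
shrinking the state by the factor $1-2\ell$ toward the center of $Q_0$ makes
$n_\ell$ vanish on its support, and so
\[
  E_N^\cD(\alpha)\ge\frac\pi4\,\frac{\alpha N^2}{(1+2\sqrt\alpha)^2}\,
  (1-2\ell)_+^2 .
\]
Ataei, Fournais and Solovej \cite[Theorem~1.1]{AtaFouSol} recently proved
that $E_N^\cN(\alpha)/N^2$ and $E_N^\cD(\alpha)/N^2$ have a common limit.
That limit is therefore at least
$\frac\pi4\alpha(1+2\sqrt\alpha)^{-2}\ge\pi\alpha/36$.
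\end{remark}

\subsection{Lieb--Thirring inequality}

We deduce Theorem~\ref{thm:LT} from \eqref{eq:hardy-plane} by the covering
argument of Nam \cite{Nam}, a variant of the method of \cite{LunSol-a}. Two
classical facts are needed, and $C$ denotes universal constants. The first
is the Sobolev inequality
$\|f\|_{L^2(B)}\le C\int_B(|\nabla f|+|f|/a)$ on a disk $B$ of radius $a$.
The second is the Besicovitch covering theorem: if a closed disk of positive
radius is centered at each point of a bounded set, and the radii are bounded,
then a countable subfamily covers the set with overlap at most $C$.

\begin{proof}[Proof of Theorem~\ref{thm:LT}]
Let $\varrho:=\varrho_\Psi$, which is smooth and has compact support. If $B$
is a disk of radius $a$ with $\int_B\varrho\le3$, then by \eqref{eq:dia} and
the Cauchy--Schwarz inequality
\[
  \Bigl(\int_B|\nabla\varrho|\Bigr)^2
  \le\Bigl(2\sum_k\int\one_B(\bx_k)\,u\,|D_k\Psi|\Bigr)^2
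  \le12\sum_k\int\one_B(\bx_k)\,|D_k\Psi|^2 .
\]
The Sobolev inequality turns this into
\begin{equation}\label{eq:local}
  \int_B\varrho^2\le C\sum_k\int\one_B(\bx_k)\,|D_k\Psi|^2+\frac C{a^2}.
\end{equation}
For $N\le3$ we let $a\to\infty$ and are done.

For $N\ge4$, center at each point of the support of $\varrho$ a closed disk
$B$ with $\int_B\varrho=3$. If $n\ge3$ particles lie in $B$, each of them has
$d_k\le2a$. Hence $\sum_k\one_B(\bx_k)d_k^{-2}\ge(n-2)/(4a^2)$ whatever the
number $n$ of particles in $B$. Since $n$ has expectation $3$,
\[
  \frac1{a^2}\le4\sum_k\int\one_B(\bx_k)\,\frac{u^2}{d_k^2}.
\]
Insert this in \eqref{eq:local}, sum over a Besicovitch subfamily, and apply
\eqref{eq:hardy-plane}. The result is
$\int\varrho^2\le C\bigl(1+\frac9{2\alpha}\bigr)T_{\R^2}[\Psi]$, which proves
the theorem.
\end{proof}

\end{document}
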